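\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\begin{document}
\title[Symplectic tori and finite quotients]
{Symplectic tori in ${\bf E(n)_{K}}$ and finite quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\baselineskip 18pt

\noindent {\bf Abstract.} Vidussi proved that, when $K$ is the left-handed
trefoil, the fiber class of the knot surgery manifold $E(n)_{K}$ contains
infinitely many nonisotopic symplectic tori. We give a short elementary proof.
The tori are distinguished by one application of van Kampen's theorem, a pair of
$2\times 2$ matrices, and Lagrange's theorem on finite groups.

\section{Introduction and statement of the results}

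Homologous symplectic tori in a simply connected $4$-manifold need not be
isotopic. The first examples, due to Fintushel and Stern \cite{FS2}, lie in
divisible homology classes. Vidussi \cite{V1} showed that the class can be
primitive even when the manifold is homeomorphic to the rational elliptic surface
$E(1)$. His manifolds come from knot surgery with the trefoil, and Etg\"u and Park
\cite{EP1} extended the result to every nontrivial fibered knot $K$, using tori
built from cables of $K$. Both proofs compute Seiberg-Witten invariants of fiber
sums along the tori.

The simplest earlier approach that we know uses the fundamental group. The
complement of a cable torus has the same group as a Dehn surgery on $K$, and
infinitely many of these groups are distinct. This is due to Etg\"u and Park
\cite{EP2} and to Park, Poddar and Vidussi \cite{PPV}; see also \cite[\S 4]{V2}.
(For the content of \cite{EP2} we rely on the account in \cite{PPV}.) In
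\cite{PPV} the group is obtained from that of the link formed by $K$ and its
cable, and telling the groups apart is left to $3$-manifold theory. For hyperbolic
knots, \cite{PPV} and \cite{V2} invoke hyperbolic Dehn surgery and Mostow
rigidity. For the trefoil, one can invoke the description of the surgeries as
Seifert fibered spaces \cite{Mo} and the classification of their groups.

The purpose of this note is to prove Vidussi's theorem without gauge theory and
without any such classification.

\begin{theorem} \label{main}
Let $K$ be the left-handed trefoil and let $n\geq 1$. The fiber class $[F]$ of the
symplectic manifold $E(n)_{K}$ is nonzero and primitive, and it contains
infinitely many symplectic tori whose complements have pairwise nonisomorphic
fundamental groups. In particular no two of these tori are isotopic, or even
related by a homeomorphism of $E(n)_{K}$.
\end{theorem}

The tori are those of \cite{EP1}, and the formula for their groups is that of
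\cite{EP2} and \cite{PPV}. Our contribution is to shorten the proof in two places.
First, we put the tori on the $3$-torus along which the knot surgery is performed.
The cut along an annulus that \cite{PPV} applies to a link exterior can then be
applied to the $4$-manifold itself, and it gives the group in one step. Second,
and this is the main point, we never identify the groups. Each of them has a
nontrivial finite quotient, coming from the classical representation of the
trefoil group in $SL_{2}(\Z)$, and Lagrange's theorem shows that the order of the
smallest such quotient is unbounded in the family.

Other knots, and the multiples of $[F]$, are treated in two remarks at the end.

\section{Tori on the gluing hypersurface and finite quotients}

We first recall the definition of $E(n)_{K}$ for a fibered knot $K$. Let $X$ be
the exterior of $K$ and $f\colon X\to\R/\Z$ its fibration, with fiber a Seifert
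surface $\Sigma_{K}$. Choose coordinates $(x,y)\in\R^{2}/\Z^{2}$ on $\partial X$
in which $f=x$, the loop $s\mapsto(s,0)$ is the meridian $\mu$, and the loop
$s\mapsto(0,s)$ is the longitude $\lambda$, which bounds $\Sigma_{K}$. We are free
to orient $\lambda$ in either way. Let $W=E(n)\setminus\nu F$ be the exterior of a
regular elliptic fiber. It is simply connected, because $E(n)$ is simply connected
and a section provides a disk in $W$ bounding the meridian of $F$ (see
\cite[\S 3.1]{GS}). The knot surgery manifold is
\begin{equation} \label{split}
E(n)_{K}=W\cup_{T}Y,\qquad Y=S^{1}\times X,\qquad T=S^{1}\times\partial X,
\end{equation}
where $F$ is glued to $S^{1}\times\mu$ and the meridian of $F$ to the longitude.
It is homeomorphic to $E(n)$ \cite{FS1}. Its symplectic form $\omega$ is defined
by a symplectic sum (\cite{G}, \cite{FS1}), and on $Y$ it is
\begin{equation}
\omega=dt\wedge df+\epsilon\beta ,
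\end{equation}
where $t$ is the coordinate on $S^{1}$, $\epsilon>0$, and $\beta$ is a closed
$2$-form on $X$ that is positive on the fibers.

For $p\geq 1$ let $\Gamma_{p}\subset\partial X$ be the simple closed curve
$s\mapsto(s,ps)$, and put
\[ F_{p}=S^{1}\times\Gamma_{p}\subset T . \]
Below, $\ncl{g}$ denotes the normal closure of $g$.

\begin{proposition} \label{tori}
The torus $F_{p}$ is symplectic and represents $[F]$. The fundamental group of its
complement in $E(n)_{K}$ is
\begin{equation}
G_{p}=\pi_{1}(X)/\ncl{\mu\lambda^{p}} .
\end{equation}
\end{proposition}

\begin{proof}
The $2$-form $\beta$ restricts to zero on the curve $\Gamma_{p}$, so $\omega$
restricts on $F_{p}$ to the area form $dt\wedge ds$. Since $\lambda$ bounds in
$X$, the curve $\Gamma_{p}$ is homologous to $\mu$ there. Hence
$[F_{p}]=[S^{1}\times\mu]=[F]$.

By (\ref{split}), the complement of $F_{p}$ is the union of the manifolds
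$W\setminus F_{p}$ and $Y\setminus F_{p}$ along their common boundary
$T\setminus F_{p}$. These manifolds have the same interiors as $W$ and $Y$, so
their fundamental groups are $1$ and $\Z\times\pi_{1}(X)$. The common boundary is
the product of $S^{1}$ and the open annulus $\partial X\setminus\Gamma_{p}$. It is
therefore connected, and its group is generated by the $S^{1}$ factor and the core
$\mu\lambda^{p}$ of the annulus. By van Kampen's theorem, the group of the
complement is obtained from $\Z\times\pi_{1}(X)$ by killing these two elements.
\end{proof}

The longitude is nullhomotopic in $W$, so $\{\mathrm{pt}\}\times\Sigma_{K}$ can be
closed up to a $2$-cycle by a singular disk in $W$. A copy of $S^{1}\times\mu$
pushed into the interior of $Y$ meets this cycle once, transversely. Thus $[F]$ is
nonzero and primitive, and Theorem \ref{main} is reduced to the following
statement.

\begin{theorem} \label{groups}
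If $K$ is a trefoil, the groups $G_{p}$, $p\geq 1$, fall into infinitely many
isomorphism classes.
\end{theorem}

\begin{proof}
We make two observations.

(a) {\it $G_{p}$ has no nontrivial quotient whose order divides $p$.}
In a quotient of order dividing $p$ we have $\lambda^{p}=1$ by Lagrange's theorem,
and hence $\mu=1$. A knot group is generated by conjugates of its meridian, so the
quotient is trivial.

(b) {\it $G_{p}$ has a nontrivial finite quotient.}
Travel along the three-crossing diagram of $K$, starting on an arc with Wirtinger
generator $a=\mu$. For one of the two directions of travel, which we use to orient
$\lambda$, the successive undercrossings give the relations $b^{-1}ab=c$,
$a^{-1}ca=b$, $c^{-1}bc=a$, and the longitude is $bac\,a^{-3}$. Eliminating
$c=aba^{-1}$ gives the familiar description
\begin{equation} \label{trefoil}
\pi_{1}(X)=\langle a,b\mid aba=bab\rangle,\qquad \mu=a,\qquad
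\lambda=ba^{2}ba^{-4}.
\end{equation}
The matrices
\[
A=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
B=\begin{pmatrix}1&0\\-1&1\end{pmatrix}
\]
satisfy
\[
ABA=BAB=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
BA^{2}B=\begin{pmatrix}-1&2\\0&-1\end{pmatrix}=-A^{-2}.
\]
So $a\mapsto A$, $b\mapsto B$ is a representation of $\pi_{1}(X)$. It sends
$\lambda$ to $-A^{-6}$, and $\mu\lambda^{p}$ to $\pm A^{1-6p}$, which is $\pm I$
modulo $6p-1$. We obtain a homomorphism
\begin{equation}
G_{p}\longrightarrow SL_{2}\big(\Z/(6p-1)\big)/\{\pm I\}.
\end{equation}
Its image is finite, and it is nontrivial because $A\not\equiv\pm I$ modulo
$6p-1$.

By (b) we may define $d(p)$ to be the least order of a nontrivial finite quotient
of $G_{p}$. This number depends only on the isomorphism class of $G_{p}$. By (a)
we have $d(k!)>k$ for every $k$, so $d$ takes infinitely many values.
\end{proof}

This completes the proof of Theorem \ref{main}. The following two remarks are not
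needed for it. They cover the extensions mentioned in \cite{V1}.

\smallskip
\noindent {\bf Other knots.} The only topological property of $W$ that we used is
$\pi_{1}(W)=1$, and this survives further knot surgeries on other fibers. The
trefoil was used only in (b). That step also holds for the connected sum of a
trefoil $K$ with any fibered knot $J$, because abelianizing the group of $J$ maps
the group of $K\# J$ onto that of $K$, preserving meridian and longitude. So
Theorem \ref{main} holds in all these cases.

At the price of a deep theorem, (b) holds for every nontrivial knot. Indeed
$G_{p}$ is the group of the $\pm 1/p$ surgery, and Kronheimer and Mrowka
\cite[Theorem 1]{KM} proved that the group of any surgery on a nontrivial knot
with coefficient $|r|\leq 2$ has a representation in $SU(2)$ with noncyclic image.
That image has a nontrivial finite quotient, since finitely generated linear
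groups are residually finite \cite{Ma}. This recovers the result of \cite{EP1} and
\cite{EP2} for all nontrivial fibered knots.

\smallskip
\noindent {\bf Multiples of $[F]$.} Let $K$ be a trefoil and fix $q\geq 1$. For
$p$ coprime to $q$ with $m=6p-q\geq 3$, let $\Gamma\subset\partial X$ be the curve
$s\mapsto(qs,ps)$. The proof of Proposition \ref{tori} shows that
$S^{1}\times\Gamma$ is a symplectic torus in the class $q[F]$ whose complement has
group $G=\pi_{1}(X)/\ncl{\mu^{q}\lambda^{p}}$. We claim that the meridian of this
torus has order exactly $m$ in the quotient $\bar G$ of $G$ by its center.

Take a simple closed curve $\delta\subset\{\mathrm{pt}\}\times\partial X$ that
crosses $\Gamma$ once. Pushing $\delta$ off the torus into $Y$, or into $W$, gives
two loops that differ by a meridian of the torus. The second loop is
nullhomotopic, so this meridian is represented in $G$ by $\delta$. The element
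$\lambda\mu^{6}=(aba)^{2}$ is central in the group (\ref{trefoil}), so in $\bar G$
we have $\lambda=\mu^{-6}$ and $\mu^{m}=1$. Since $\delta$ and $\Gamma$ generate
$\pi_{1}(\partial X)$, the elements $\delta$ and $\mu$ generate the same subgroup
of $\bar G$. Finally, the matrices $A$ and $B$ define a homomorphism
$G\to SL_{2}(\Z/m)/\{\pm I\}$ as before. If $\mu^{k}$ is central in $G$, then
\[
A^{k}B=\begin{pmatrix}1-k&k\\-1&1\end{pmatrix}
\quad\text{and}\quad
BA^{k}=\begin{pmatrix}1&k\\-1&1-k\end{pmatrix}
\]
agree up to sign modulo $m$. The lower left entries show that the sign is $+$, and
the diagonal entries then show that $m$ divides $k$. This proves the claim.

A diffeomorphism carrying one torus to another preserves meridians up to conjugacy
and inversion. Hence, for each $q\geq 1$, different values of $p$ give nonisotopic
symplectic tori in the class $q[F]$. In particular, no two of the tori $F_{p}$ are
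isotopic.

\end{document}
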